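\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mtp}{\mathrm{MTP}_2}
\newcommand{\cd}{\,|\,}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{Total positivity in correlation rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much covariance survives conditioning in a distribution that is multivariate totally positive of order two ($\mtp$), possibly after some coordinates are reversed. For $n$ such variables with values in $[-1,1]$, we show that the expected absolute covariances of the pairs, each conditioned on the other $n-2$ variables, add up to at most $\lfloor n/2\rfloor$. This proves the conjecture of Allen and O'Donnell on the leaves of an information flow tree, previously known for caterpillars, and gives the exact worst case for every $n$. It also follows that conditioning on $k$ random coordinates leaves an average absolute covariance of at most $1/(k+1)$, whereas the best rate for arbitrary distributions is $k^{-1/2}$. Finally, we characterize the signed graphs on which the inequality always holds and extend the faster rate to mixtures.
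\end{abstract}

\noindent\textbf{MSC subject classifications:} Primary 60E15; secondary 62H22, 68Q87.

\noindent\textbf{Keywords:} Conditional covariance, correlation rounding, information flow tree, Ising model, pinning lemma, positive dependence, upward-stability.

\section{Introduction}\label{sec:intro}

This paper is about the rate at which conditioning removes dependence. Let $X=(X_1,\dots,X_n)$ have entries in $\{-1,1\}$, and let $\kappa_k$ be the average of
\[
\E\,|\cov(X_u,X_v\cd X_S)|
\]
over all sets $S$ of size $k$ and all distinct $u,v\notin S$. Whatever the distribution, an entropy argument gives $\kappa_k\le\varepsilon$ for some $k=O(\varepsilon^{-2})$, provided that there are enough variables; see \cite{BRS,Montanari,RT}. This fact is known as \emph{correlation rounding} or the \emph{pinning lemma}. It is used to round convex relaxations of constraint satisfaction problems and to justify mean-field approximations. In the algorithmic applications, $k$ appears in the exponent of the running time.

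Allen and O'Donnell \cite{AO} stated two conjectures on improving this rate. Their Conjecture~A says that $k=O(\varepsilon^{-1})$ is always enough. Their Conjecture~B concerns \emph{information flow trees}, in which a random sign is broadcast through a tree and each edge transmits it with its own correlation in $[-1,1]$; see \cite{EKPS} for background. It says that if $X_1,\dots,X_n$ are the values at the leaves, then
\begin{equation}\label{eq:conjB}
\kappa_{n-2}\;\le\; C/n,
\end{equation}
with $C$ independent of the tree and of the correlations. They proved (\ref{eq:conjB}) for \emph{caterpillars}, the trees whose internal vertices lie on one path. Jain, Koehler and Risteski \cite{JKR} later refuted Conjecture~A, using the Sherrington--Kirkpatrick spin glass to show that the order $\varepsilon^{-2}$ cannot be improved in general. Their counterexample is not a tree model, and to our knowledge Conjecture~B has remained open. Squared conditional correlations in broadcast trees have recently been estimated for the purposes of parallel sampling \cite{WLL}.

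We prove Conjecture~B by means of total positivity. A non-negative function $p$ on a product of ordered sets is \emph{multivariate totally positive of order two} ($\mtp$) if
\begin{equation}\label{eq:mtp}
p(x)\,p(y)\;\le\; p(x\wedge y)\,p(x\vee y)\qquad\text{for all }x,y,
\end{equation}
with minima and maxima taken in each coordinate. Fallat, Lauritzen, Sadeghi, Uhler, Wermuth and Zwiernik \cite[Theorem~5.3]{Fallat} showed that $\mtp$ distributions are \emph{upward-stable}: an independence is never destroyed by enlarging the conditioning set. They apply the law of total covariance to threshold indicators and observe that both of its terms are non-negative, so that both vanish when their sum does. This is the idea on which we build. Read as an inequality, it says that further conditioning can only lower an expected covariance. We use it first to compare conditioning on all other variables with conditioning on half of them, and then to reduce bounded variables to binary ones.

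Several other ingredients have precedents. For Gaussian $\mtp$ distributions the monotonicity of conditional covariances goes back to Karlin and Rinott \cite{KR83}. Our first bound compares a conditional variance with the error of a simple estimator, as El Alaoui and Montanari \cite{EM} do for Gaussian observations in their account of a decomposition of Eldan \cite{Eldan}. The sharp bound uses the square roots of the probabilities. The quantity $2|\alpha-\beta|$ in Lemma~\ref{lem:table} is the concurrence of Wootters \cite{Wootters}, and its domination of a covariance is familiar in quantum information \cite{VPC}. We give direct proofs of what is needed from these sources.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation and collects known properties of $\mtp$ distributions. In Section~\ref{sec:basic} we prove the quantitative form of upward-stability and a first bound of order $1/n$. Section~\ref{sec:examples} contains examples, including all information flow trees; at that point (\ref{eq:conjB}) is established. The main result is Theorem~\ref{thm:dual} in Section~\ref{sec:main}, which bounds all the expected conditional covariances at once by the negative correlations of a single vector of random signs. In Section~\ref{sec:rounding} we deduce that the largest value of $\kappa_{n-2}$ over all trees is exactly $1/(n-1)$ for even $n$ and $1/n$ for odd $n$, and that Conjecture~A is true for every $\mtp$ distribution. Section~\ref{sec:frustration} treats models that are not totally positive, and Section~\ref{sec:discussion} is a brief discussion.

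\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $V$ is a set of $n\ge2$ indices and $X=(X_v)_{v\in V}$ takes values in $\cX=\prod_v\cX_v$, where each $\cX_v$ is a finite subset of $\R$. Continuous variables appear only in Example~\ref{ex:gauss} and Corollary~\ref{cor:density}. We call $X$ $\mtp$ if its probability mass function satisfies (\ref{eq:mtp}); zero probabilities are allowed. We call $X$ \emph{signed} $\mtp$ if $(s_vX_v)_{v\in V}$ is $\mtp$ for some $s\in\{-1,1\}^V$.

For distinct $u,v\in V$ and $S\subseteq V\setminus\{u,v\}$ put
\[
c_{uv}(S)=\E\,|\cov(X_u,X_v\cd X_S)|,\qquad c_{uv}=c_{uv}(V\setminus\{u,v\}),
\]
and let $c_{vv}=0$. For $0\le k\le n-2$, $\kappa_k$ is the average of $c_{uv}(S)$ over all such triples with $|S|=k$. None of these numbers changes when coordinates are reversed, so a bound on them for $\mtp$ vectors holds for signed $\mtp$ vectors as well. Sums over $u<v$ run over unordered pairs and sums over $u\ne v$ over ordered pairs.

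We rely on the following known facts.

\begin{prop}\label{prop:facts}
Let $X$ be $\mtp$.
\begin{itemize}
\item[(i)] Conditioning on an event $\{X_v\in I_v\text{ for all }v\}$ of positive probability, where $I_v\subseteq\cX_v$, gives an $\mtp$ distribution.
\item[(ii)] Every subvector of $X$ is $\mtp$, and so is $(\phi_v(X_v))_{v\in V}$ when each $\phi_v$ is non-decreasing.
\item[(iii)] If $f$ and $g$ are non-decreasing on $\cX$, then $\cov\{f(X),g(X)\}\ge0$.
\item[(iv)] If $u\notin B\subseteq V$ and $f$ is non-decreasing, then $\E\{f(X_u)\cd X_B=x_B\}$ is non-decreasing in $x_B$ on the support of $X_B$.
\end{itemize}
\end{prop}

Part (i) holds because products of $\mtp$ functions are $\mtp$, and so is every non-negative function of one coordinate. For (ii) see \cite[Proposition~3.2]{KR80} and \cite[Proposition~3.2]{Fallat}. Part (iii) is the FKG inequality \cite{FKG}, and (iv) is due to Sarkar \cite{Sarkar}; see also \cite[Theorem~4.1]{KR80}. The function $F$ in (iv) extends to a non-decreasing function on all of $\prod_{v\in B}\cX_v$: assign to $x$ the largest value of $F$ at a support point below $x$, or $\min F$ if there is no such point. We always use this extension.

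\section{Basic properties of conditional covariances}\label{sec:basic}

We begin with the inequality behind upward-stability. It is stated for arbitrary coarsenings of the conditioning variables, since these are needed in Section~\ref{sec:main}.

\begin{prop}\label{prop:upward}
Let $X$ be $\mtp$, let $u\neq v$ and $B\subseteq V\setminus\{u,v\}$, and put $Y_b=\phi_b(X_b)$ for $b\in B$, where the $\phi_b$ are any functions. If $f$ and $g$ are non-decreasing, then the two conditional covariances below are non-negative, and
\begin{equation}\label{eq:upward}
\E\cov\{f(X_u),g(X_v)\cd X_B\}\;\le\;\E\cov\{f(X_u),g(X_v)\cd Y_B\}.
\end{equation}
In particular, $c_{uv}(B)\le c_{uv}(S)$ for all $S\subseteq B$.
\end{prop}

\begin{proof}
Fixing $X_B$ or $Y_B$ restricts each coordinate to a subset of its state space. By Proposition~\ref{prop:facts}(i) the conditional distributions are $\mtp$, and non-negativity follows from part (iii).

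Let $F(X_B)=\E\{f(X_u)\cd X_B\}$ and $G(X_B)=\E\{g(X_v)\cd X_B\}$. As $Y_B$ is a function of $X_B$, the law of total covariance gives
\[
\cov\{f(X_u),g(X_v)\cd Y_B\}
=\E\big[\cov\{f(X_u),g(X_v)\cd X_B\}\,\big|\,Y_B\big]
+\cov\{F(X_B),G(X_B)\cd Y_B\}.
\]
The functions $F$ and $G$ are non-decreasing by part (iv), so the last term is non-negative by part (iii), applied conditionally on $Y_B$. Taking expectations proves (\ref{eq:upward}). For the final claim, let $f$ and $g$ be the identity, and let $\phi_b$ be the identity for $b\in S$ and constant otherwise.
\end{proof}

Monotonicity is already enough for a bound of the conjectured order.

\begin{prop}\label{prop:four}
If $X$ is signed $\mtp$, then for all $w\in\R^V$,
\[
\sum_{u\ne v}w_uw_v\,c_{uv}\;\le\;4\sum_{v}w_v^2\var(X_v).
\]
In particular, $\kappa_{n-2}\le4/(n-1)$ if all variances are at most one.
\end{prop}

\begin{proof}
We may assume that $X$ is $\mtp$ and $w\ge0$. For $S\subseteq V$ let $L_S=\sum_{v\in S}w_vX_v$. By Proposition~\ref{prop:upward},
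\[
\sum_{\substack{u\ne v\\u,v\notin S}}w_uw_v\,c_{uv}
\le\sum_{\substack{u\ne v\\u,v\notin S}}w_uw_v\,\E\cov(X_u,X_v\cd X_S)
\le\E\var(L_{V\setminus S}\cd X_S)
\le\var(L_{V\setminus S}-L_S).
\]
The last step holds because $L_S$ is a function of $X_S$. Now average over all $2^n$ subsets $S$. Each pair occurs on the left with probability $1/4$. On the right the terms $w_vX_v$ receive independent uniform signs, so the cross terms cancel and the average is $\sum_vw_v^2\var(X_v)$. The bound on $\kappa_{n-2}$ is the case $w_v=1$.
\end{proof}

\section{Examples of signed $\mtp$ distributions}\label{sec:examples}

In this section we show that the models in Conjecture~B are signed $\mtp$, and we compute the examples that will turn out to be extremal. A Gaussian calculation first indicates what the sharp bound should look like.

\subsection{Gaussian distributions}

\begin{ex}\label{ex:gauss}
Let $X$ be centred Gaussian with variances at most one and inverse covariance matrix $K$. It is $\mtp$ exactly when the partial correlations $\rho_{uv}=-K_{uv}/\sqrt{K_{uu}K_{vv}}$, $u\ne v$, are non-negative \cite{KR83}. In that case $c_{uv}\le\rho_{uv}$, since conditional variances are also at most one. The variables $Z_v=(KX)_v/\sqrt{K_{vv}}$ have unit variance and $\E Z_uZ_v=-\rho_{uv}$. Thus
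\[
c_{uv}\le-\E Z_uZ_v\qquad(u\ne v),
\]
and expanding $\E(\sum_vZ_v)^2\ge0$ gives $\sum_{u\ne v}c_{uv}\le n$. Theorem~\ref{thm:dual} provides a substitute for $Z$ in the absence of any linear structure. \qed
\end{ex}

\subsection{Binary models on signed graphs}

A \emph{signed graph} is a finite simple graph $(U,E)$ with signs $\sigma_{ab}\in\{-1,1\}$ on its edges. A \emph{binary model} on it is a distribution on $\{-1,1\}^U$ of the form
\[
p(x)\;\propto\;\prod_{a\in U}\psi_a(x_a)\prod_{ab\in E}\psi_{ab}(x_a,x_b),
\]
where all factors are non-negative and $\sigma_{ab}\det\psi_{ab}\ge0$. Here
\[
\det\psi=\psi(1,1)\,\psi(-1,-1)-\psi(1,-1)\,\psi(-1,1).
\]
This includes every Ising model whose couplings have the prescribed signs, with arbitrary external fields. The signed graph is \emph{balanced} if the product of the signs around each cycle is $1$. Equivalently, $\sigma_{ab}=s_as_b$ for some $s\in\{-1,1\}^U$ \cite{Harary}. A tree is balanced for every choice of signs.

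The next observation is standard; compare \cite[Theorem~7.5]{Fallat} and, for trees, \cite{SF}.

\begin{prop}\label{prop:balanced}
In a binary model on a balanced signed graph, $X_V$ is signed $\mtp$ for every $V\subseteq U$.
\end{prop}

\begin{proof}
Replacing each $X_a$ by $s_aX_a$ multiplies $\det\psi_{ab}$ by $s_as_b=\sigma_{ab}$ and so makes it non-negative. For a $2\times2$ table this is condition (\ref{eq:mtp}). The product of the factors is therefore $\mtp$, and Proposition~\ref{prop:facts}(ii) applies.
\end{proof}

The \emph{information flow tree} on a tree $(U,E)$ with edge correlations $\rho_{ab}\in[-1,1]$ is the distribution
\[
p(x)=\frac12\prod_{ab\in E}\frac{1+\rho_{ab}x_ax_b}{2},\qquad x\in\{-1,1\}^U.
\]
Each edge factor has determinant $\rho_{ab}$. Choosing $\sigma_{ab}$ with $\sigma_{ab}\rho_{ab}\ge0$, we see that the leaves are signed $\mtp$. Together with Proposition~\ref{prop:four}, this proves (\ref{eq:conjB}) with $C=8$.

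\begin{ex}\label{ex:twins}
Take a path of $\lceil n/2\rceil$ vertices whose edges have correlation $0$. Attach two leaves to each vertex by edges of correlation $1$, except that the last vertex receives one leaf when $n$ is odd. Leaves with the same neighbour are equal, and different groups are independent. Hence $c_{uv}=1$ for $\lfloor n/2\rfloor$ pairs and $c_{uv}=0$ for all others. \qed
\end{ex}

\subsection{Exchangeable binary distributions}

\begin{ex}\label{ex:polya}
Let $P$ have the $\mathrm{Beta}(a,a)$ distribution. Given $P$, let the $X_v\in\{-1,1\}$ be independent and equal to $1$ with probability $P$. A configuration with $j$ ones has probability $\E\{P^j(1-P)^{n-j}\}$. This is log-convex in $j$ by the Cauchy--Schwarz inequality, so $X$ is $\mtp$. If $|S|=k$, then
\[
\kappa_k=4\,\E\var(P\cd X_S)=\frac{1}{2a+1}\cdot\frac{2a}{2a+k}.
\]
For $k\ge1$ the choice $2a=\sqrt k$, which is the least favourable prior of Hodges and Lehmann \cite{HL}, gives $\kappa_k=(1+\sqrt k)^{-2}$ for every $n\ge k+2$. \qed
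\end{ex}

\section{Conditional covariances and total positivity}\label{sec:main}

We now construct the vector $Z$ suggested by Example~\ref{ex:gauss}. The two lemmas below hold for all binary distributions. Total positivity enters only in the theorem that follows them.

\begin{lem}\label{lem:table}
Let $(X_1,X_2)$ have probabilities $q_{++},q_{+-},q_{-+},q_{--}$ on $\{-1,1\}^2$, and put $\alpha=\sqrt{q_{++}q_{--}}$ and $\beta=\sqrt{q_{+-}q_{-+}}$. Then $|\cov(X_1,X_2)|\le2|\alpha-\beta|$.
\end{lem}

\begin{proof}
We have $\cov(X_1,X_2)=4(\alpha^2-\beta^2)$, and $\alpha+\beta\le1/2$ by the inequality of arithmetic and geometric means.
\end{proof}

Identify $x\in\{-1,1\}^V$ with the set $A$ of coordinates at which it equals $1$. For $z\in\{-1,1\}^V$ write $z^A=\prod_{v\in A}z_v$. Given a distribution $p$ on $\{-1,1\}^V$, define
\begin{equation}\label{eq:Q}
Q_p(z)=2^{-n}\,\Big|\sum_{A\subseteq V}\mathrm{i}^{|A|}\sqrt{p(A)}\;z^A\Big|^2,\qquad \mathrm{i}=\sqrt{-1}.
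\end{equation}

\begin{lem}\label{lem:fourier}
The function $Q_p$ is a probability distribution on $\{-1,1\}^V$. If $Z$ has this distribution and $u\ne v$, then
\begin{equation}\label{eq:fourier}
-\E Z_uZ_v=2\sum_{R\subseteq V\setminus\{u,v\}}
\Big\{\sqrt{p(R)\,p(R\cup\{u,v\})}-\sqrt{p(R\cup\{u\})\,p(R\cup\{v\})}\Big\}.
\end{equation}
\end{lem}

\begin{proof}
The average of $z^Az^{A'}z^D$ over $z$ is $1$ if $A'$ is the symmetric difference $A\triangle D$, and $0$ otherwise. Expanding the square in (\ref{eq:Q}) therefore gives
\[
\sum_zQ_p(z)\,z^D=\sum_{A\subseteq V}\mathrm{i}^{\,|A|-|A\triangle D|}\sqrt{p(A)\,p(A\triangle D)}.
\]
For $D=\varnothing$ the right side is $1$. For $D=\{u,v\}$ the power of $\mathrm{i}$ equals $-1$ when $A$ contains both or neither of $u$ and $v$, and $1$ when it contains exactly one. Grouping the sets $A$ according to $R=A\setminus D$ gives (\ref{eq:fourier}).
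\end{proof}

\begin{thm}\label{thm:dual}
Let $X$ be signed $\mtp$ with values in $[-1,1]^V$. There is a random vector $Z$ with values in $\{-1,1\}^V$ such that
\begin{equation}\label{eq:dual}
c_{uv}\;\le\;-\E Z_uZ_v\qquad\text{for all }u\ne v.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $X$ is $\mtp$. Suppose first that it takes values in $\{-1,1\}^V$, with distribution $p$, and let $Z$ have distribution $Q_p$. Fix $u\neq v$ and let $B=V\setminus\{u,v\}$. For $R\subseteq B$, let $d_R$ be the expression in braces in (\ref{eq:fourier}), and let $\pi_R$ be the probability that $X_B$ is the configuration $R$. Condition (\ref{eq:mtp}), applied to $R\cup\{u\}$ and $R\cup\{v\}$, says that $d_R\ge0$. If $\pi_R>0$, the conditional distribution of $(X_u,X_v)$ has $\alpha-\beta=d_R/\pi_R$, so Lemma~\ref{lem:table} gives
\[
\pi_R\,|\cov(X_u,X_v\cd X_B=R)|\le2d_R.
\]
If $\pi_R=0$, then $d_R=0$. Summing over $R$ and using Lemma~\ref{lem:fourier} proves (\ref{eq:dual}).

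In the general case, take thresholds $\tau\in[-1,1]^V$ and set $Y^\tau_v=1$ if $X_v>\tau_v$ and $Y_v^\tau=-1$ otherwise. By Proposition~\ref{prop:facts}(ii), $Y^\tau$ is $\mtp$. Let $Q^\tau$ be the distribution (\ref{eq:Q}) formed from it; this does not depend on the pair $u,v$. Proposition~\ref{prop:upward} and the binary case give
\begin{equation}\label{eq:thresholds}
\E\cov(Y^\tau_u,Y^\tau_v\cd X_B)\;\le\;\E\cov(Y^\tau_u,Y^\tau_v\cd Y^\tau_B)\;\le\;-\sum_zQ^\tau(z)\,z_uz_v.
\end{equation}
Average (\ref{eq:thresholds}) over $\tau$ uniform on $[-1,1]^V$. For fixed $X$, the average of $Y_v^\tau$ over $\tau_v$ is $X_v$. Since $\tau_u$ and $\tau_v$ are independent and covariance is bilinear, the left side averages to $\E\cov(X_u,X_v\cd X_B)$. This equals $c_{uv}$ by the non-negativity in Proposition~\ref{prop:upward}. It remains to let $Z$ have the average of the distributions $Q^\tau$.
\end{proof}

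Random signs cannot all be strongly negatively correlated, so (\ref{eq:dual}) restricts the $c_{uv}$ severely.

\begin{cor}\label{cor:sum}
Let $X$ be signed $\mtp$ with values in $[-1,1]^V$. Then
\begin{itemize}
\item[(i)] $\sum_{u<v}c_{uv}\le\lfloor n/2\rfloor$;
\item[(ii)] the matrix $(c_{uv})$ has operator norm at most $1$.
\end{itemize}
\end{cor}

\begin{proof}
For $w\ge0$, Theorem~\ref{thm:dual} gives
\[
\sum_{u\ne v}w_uw_v\,c_{uv}\;\le\;\sum_vw_v^2-\E\Big(\sum_vw_vZ_v\Big)^2.
\]
The matrix is symmetric with non-negative entries, so its norm is the maximum of its quadratic form over non-negative unit vectors. This proves (ii). For (i), take $w_v=1$, and note that $(\sum_vZ_v)^2\ge1$ when $n$ is odd.
\end{proof}

Part (ii) implies $\sum_vc_{uv}^2\le1$ for each $u$. Hence the graph of pairs with $c_{uv}\ge\gamma$ has maximum degree at most $\gamma^{-2}$, and by (i) its average degree is at most $\gamma^{-1}$. A Gaussian counterpart of the maximum degree bound appears in \cite{KKMM}.

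We close the section by removing the restriction to finite state spaces.

\begin{cor}\label{cor:density}
Proposition~\ref{prop:four}, Theorem~\ref{thm:dual} and Corollary~\ref{cor:sum} remain true for square-integrable vectors which, after reversing some coordinates, have an $\mtp$ density with respect to a product of Lebesgue and counting measures.
\end{cor}

\begin{proof}
Assume that $X$ has an $\mtp$ density. Obtain $X^{(m)}$ by truncating each coordinate to $[-m,m]$ and rounding it down to a multiple of $2^{-m}$. This vector has finitely many values and is $\mtp$ by \cite[Proposition~3.2]{Fallat}. It lies in $[-1,1]^V$ if $X$ does. As $m\to\infty$, $X^{(m)}\to X$ in $L^2$, and the $\sigma$-fields generated by $X_B^{(m)}$ increase to the one generated by $X_B$. By martingale convergence, the conditional covariances converge in $L^1$, so the $c_{uv}$ converge. The inequalities pass to the limit. For Theorem~\ref{thm:dual} we also take a convergent subsequence of the distributions of $Z$.
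\end{proof}

\section{Correlation rounding and total positivity}\label{sec:rounding}

We return to the two conjectures, starting with Conjecture~B in its exact form.

\begin{thm}\label{thm:trees}
For $n\ge2$, the maximum of $\kappa_{n-2}$ over the leaf vectors of all information flow trees with $n$ leaves is $1/(n-1)$ if $n$ is even and $1/n$ if $n$ is odd. The same upper bound holds for any $n$ vertices of any binary model on a balanced signed graph.
\end{thm}

\begin{proof}
Proposition~\ref{prop:balanced} and Corollary~\ref{cor:sum}(i) give $\kappa_{n-2}\le\lfloor n/2\rfloor/\binom n2$, which is the stated value. Example~\ref{ex:twins} attains it.
\end{proof}

Thus the trees may have asymmetric channels, external fields and observed internal vertices. The theorem also covers ferromagnetic Ising models on all graphs, at all temperatures and with any set of hidden vertices.

Although Conjecture~A is false in general, it holds throughout the signed $\mtp$ class.

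\begin{thm}\label{thm:rounding}
If $X$ is signed $\mtp$ with values in $[-1,1]^V$, then
\[
\kappa_k\le\frac1{k+1}\qquad\text{for every }0\le k\le n-2.
\]
\end{thm}

\begin{proof}
A uniformly random triple $(S,u,v)$ can be drawn by choosing a uniform set $T$ of size $k+2$, then distinct $u,v\in T$, and setting $S=T\setminus\{u,v\}$. Each $X_T$ is signed $\mtp$. By Corollary~\ref{cor:sum}(i), the average of $c_{uv}(S)$ for fixed $T$ is at most $\frac{k+2}{2}/\binom{k+2}{2}=1/(k+1)$.
\end{proof}

So $\lceil1/\varepsilon\rceil-1$ random coordinates suffice to reach $\varepsilon$. The bound holds for each $k$, whereas the entropy argument only produces some good $k$ in a range. Example~\ref{ex:polya} shows that the constant $1$ is asymptotically best possible as $k\to\infty$, however large $n$ is compared with $k$.

Applications often require near independence of $r$ variables at a time. For arbitrary binary distributions, a suitable conditioning on at most $k$ coordinates achieves an average total variation error of order $r/\sqrt k$ \cite{MR,JKR}. Under total positivity this is replaced by its square.

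\begin{cor}\label{cor:rwise}
Let $X$ be signed $\mtp$ on $\{-1,1\}^V$, and let $r\ge2$ and $k+r\le n$. Choose uniformly a set $S$ of size $k$ and distinct $u_1,\dots,u_r\notin S$. Given $X_S$, compare the joint distribution of $X_{u_1},\dots,X_{u_r}$ with the product of its marginals. The expected total variation distance between them is at most $r(r-1)/\{4(k+1)\}$.
\end{cor}

\begin{proof}
Fix the indices, and for $0\le i<j\le r$ let $M_{j,i}=\E(X_{u_j}\cd X_S,X_{u_1},\dots,X_{u_i})$. Pass from the joint distribution to the product by detaching one coordinate at a time, beginning with the last. The expected distance is then at most
\[
\frac12\sum_{j=2}^r\E|M_{j,j-1}-M_{j,0}|\;\le\;\frac12\sum_{1\le i<j\le r}\E|M_{j,i}-M_{j,i-1}|.
\]
If a sign $\xi$ equals $1$ with probability $\theta$ and $h$ is any function, both $\E|h(\xi)-\E h(\xi)|$ and $|\cov\{\xi,h(\xi)\}|$ equal $2\theta(1-\theta)|h(1)-h(-1)|$. Applying this conditionally with $\xi=X_{u_i}$ gives
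\[
\E|M_{j,i}-M_{j,i-1}|=c_{u_iu_j}(S\cup\{u_1,\dots,u_{i-1}\}).
\]
The average of this over the indices is $\kappa_{k+i-1}\le1/(k+1)$, and there are $\binom r2$ terms.
\end{proof}

\section{Departures from total positivity}\label{sec:frustration}

This section examines how far the sign condition can be relaxed. The sharp inequality fails as soon as one cycle is unbalanced, but the rate $1/k$ survives a limited departure.

\subsection{Unbalanced graphs and larger alphabets}

\begin{prop}\label{prop:converse}
A signed graph is balanced if and only if $\sum_{u<v}c_{uv}\le\lfloor|V|/2\rfloor$ for the subvector $X_V$ of every binary model on it and every set $V$ of at least two vertices.
\end{prop}

\begin{proof}
One direction is contained in Theorem~\ref{thm:trees}. For the other, take a cycle whose signs have product $-1$. Deleting three of its edges leaves three paths, possibly single vertices. Reversing a variable changes the signs of the edges at its vertex. By such reversals we can make the edges within the paths positive and two of the three chosen edges negative. The third is then negative as well.

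On each edge within a path, let $\psi_{ab}$ be the indicator of $x_a=x_b$. On each chosen edge, let it be the indicator that $x_a$ and $x_b$ are not both $1$. Select one vertex in each path, give it the factor $\psi_a(1)=2$, $\psi_a(-1)=1$, and let $V$ consist of these three vertices. Set all other factors equal to $1$. The determinants have the required signs.

The vector $X_V$ has no entry equal to $1$ with probability $1/7$. Each of the three configurations with exactly one such entry has probability $2/7$. For a given pair, the third variable is $-1$ with probability $5/7$, and then the conditional covariance is $-16/25$; otherwise it is $0$. Hence $\sum_{u<v}c_{uv}=3\cdot\frac{16}{35}>1$.
\end{proof}

Conjecture~B also depends on the hidden vertices being binary.

\begin{ex}\label{ex:parity}
Let $X$ be uniform on the vectors in $\{-1,1\}^n$ whose entries have product $1$. The pairs $H_j=(X_j,X_1\cdots X_j)$ form a Markov chain with four states, and $X_j$ is a function of $H_j$. So $X$ is the leaf vector of a Markov model on a caterpillar. Given the other variables, $X_u$ is uniform and the product $X_uX_v$ is known. Therefore $\kappa_{n-2}=1$. \qed
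\end{ex}

\subsection{Mixtures of signed $\mtp$ distributions}

We write $H$ for entropy and $I$ for mutual information, both with natural logarithms. The next proof combines Theorem~\ref{thm:rounding} with the chain rule argument of \cite{BRS,Montanari,RT}.

\begin{thm}\label{thm:mixture}
Let $X$ take values in $[-1,1]^V$. Suppose that $W$ has finitely many values and that $X$ is signed $\mtp$ given each of them, with signs that may depend on $W$. If $m\ge1$ and $n\ge2m+1$, then
\[
\min_{m\le k<2m}\kappa_k\;\le\;\frac{1+2H(W)}{m}.
\]
\end{thm}

\begin{proof}
Fix $S,u,v$, and let $M_u=\E(X_u\cd X_S,W)$, and similarly $M_v$. The law of total covariance and the Cauchy--Schwarz inequality give
\[
c_{uv}(S)\le\E|\cov(X_u,X_v\cd X_S,W)|+\tfrac12\E\var(M_u\cd X_S)+\tfrac12\E\var(M_v\cd X_S).
\]
Since $|X_u|\le1$, Pinsker's inequality gives
\[
\E\var(M_u\cd X_S)=\E\{M_u-\E(X_u\cd X_S)\}^2\le2I(X_u;W\cd X_S).
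\]
Let $I_k$ be the average of $I(X_u;W\cd X_S)$ over $|S|=k$ and $u\notin S$. Applying Theorem~\ref{thm:rounding} conditionally on $W$, we obtain $\kappa_k\le1/(k+1)+2I_k$. The chain rule along a uniformly random ordering of $V$ gives $\sum_{k=0}^{n-1}I_k=I(X;W)\le H(W)$. Hence $I_k\le H(W)/m$ for some $k$ with $m\le k<2m$.
\end{proof}

For instance, suppose that a signed graph becomes balanced when a set $F$ of vertices is deleted. In a binary model on this graph, fixing $W=X_F$ turns the edges between $F$ and the other vertices into one-variable factors, so Proposition~\ref{prop:balanced} applies conditionally. As $H(W)\le|F|\log2$, the conclusion of Conjecture~A holds with $k=O\{(1+|F|)/\varepsilon\}$.

\section{Discussion}\label{sec:discussion}

We have proved the Allen--O'Donnell conjecture for all information flow trees and found the exact constant. The tree is used only to choose signs. After that choice, conditional covariances are non-negative and cannot cancel, so their absolute values can be controlled through the variance of a sum. The same reasoning gives correlation rounding at rate $1/k$ for every bounded signed $\mtp$ vector.

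These results do not improve the rounding of general convex relaxations, since the local distributions produced by a relaxation need not be totally positive. Two questions also remain. The first is whether the constant $4$ in Proposition~\ref{prop:four} can be lowered to $1$. This is true for Gaussian variables, by the argument of Example~\ref{ex:gauss}, and for uniform signs, by Corollary~\ref{cor:sum}. The second concerns Markov trees with a fixed number of hidden states greater than two. Example~\ref{ex:parity} rules out (\ref{eq:conjB}) for four states, but it leaves open whether some $k=O(1/\varepsilon)$ always achieves $\kappa_k\le\varepsilon$.

\end{document}
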